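\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RNat}{\operatorname{RNat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
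\newcommand{\hE}{\widehat E}
\newcommand{\hS}{\widehat{\mathsf S}}
\newcommand{\hOp}{\widehat{\mathsf{Op}}}

\title{A Weyl group for spaces of maps between little disk operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard torus of rank $n$ acts on the $p$-completed little $2n$-disk operad. We show that its Weyl group, formed inside the derived automorphism space of the operad, has $\GT_p\wr\Sigma_n$ as a retract. Here $\GT_p$ is the pro-$p$ Grothendieck--Teichm\"uller group. It follows that for $p>n$ the whole of $\GT_p$ acts faithfully on the $U(n)$-framed operad, while for the $SO(2n)$-framed operad with $n\ge2$ the corresponding group is built from the centralizer of complex conjugation. We also determine which $p$-compact groups with Weyl group of order prime to $p$ can serve as structure groups of maximal rank. The proofs combine dendroidal spaces with the Sullivan conjecture.
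\end{abstract}

\maketitle

\section{Introduction}

The little disk operad $E_d$ records how small $d$-dimensional disks can be placed inside a larger one. Derived maps between these operads govern the manifold calculus of embeddings. G\"oppl and Weiss \cite{GW} approach $\RHom(E_m,E_d)$ through a tower indexed by arity, and they show that the homotopy fibers at stage $k$ are $((k-1)(d-m-2)+1)$-connected. This is effective when $d-m\ge2$. For $m=d$ the estimate deteriorates with $k$, and yet this is the case which describes the symmetries of the operad.

In dimension two the answer is known, and it is arithmetic. By a theorem of Horel \cite{Ho}, the group of homotopy automorphisms of the profinitely completed $E_2$ is Drinfeld's Grothendieck--Teichm\"uller group \cite{Dr}. Boavida de Brito, Horel and Robertson \cite{BHR} obtained the same answer for the framed operad. For $d>2$, Boavida de Brito and Horel \cite{BH} used additivity to make the pro-$p$ group $\GT_p$ act on the $p$-completion $\hE_d$. The spaces of $E_d$ are then simply connected, so there is no braid group on which to detect this action. Automorphisms of framed operads have been studied further by Horel and Willwacher \cite{HW} and by Rolf \cite{Ro}.

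We ask how much of the two-dimensional picture survives in higher dimensions. Fix a prime $p$, write $\cA_d$ for the derived automorphism space of $\hE_d$, and put $\Gamma=\pi_0\cA_2$. This is the group $\GT_p$; see remark~\ref{GTname}. A connected closed subgroup $G\subset SO(2n)$ determines a map
\[ \theta_G\colon BG^\wedge_p\longrightarrow B\cA_{2n}. \]
We regard this family of operads as the completed $G$-framed little disk operad, in the spirit of \cite{HW}. Its automorphism space $\Aut(\theta_G)$ consists of the self-equivalences of $BG^\wedge_p$ over $B\cA_{2n}$. For the standard maximal torus $T\subset SO(2n)$, the group $\pi_0\Aut(\theta_T)$ plays the part of a Weyl group of $\cA_{2n}$.

\begin{thmo} \emph{(= Theorem~\ref{retract}.)}
For every $n\ge1$ and every prime $p$, the group $\Gamma\wr\Sigma_n$ is a retract of $\pi_0\Aut(\theta_T)$.
\end{thmo}

From the torus we descend to larger groups. Suppose that $G$ contains $T$. Its Weyl group $W$ is a group of signed permutations. It lies in $\Gamma\wr\Sigma_n$, with the signs given by the class $c\in\Gamma$ of complex conjugation.

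\begin{thmo} \emph{(= Theorem~\ref{descent}, Example~\ref{lie}.)}
There is a homomorphism
\[ \rho\colon \pi_0\Aut(\theta_G)\longrightarrow N_{\Gamma\wr\Sigma_n}(W)/W . \]
It is split surjective if $p$ does not divide the order of $W$.
\end{thmo}

This should be compared with the description of the self-equivalences of $BG^\wedge_p$ in terms of the normalizer of $W$ in $GL_n(\ZZ_p)$, due to Jackowski, McClure and Oliver \cite{JMO}. For operads the $p$-adic units are replaced by Grothendieck--Teichm\"uller elements.

\begin{coro} \emph{(= Corollaries~\ref{unitary} and~\ref{orthogonal}.)}
Let $p>n\ge2$. Then $\Gamma$ is a retract of $\pi_0\Aut(\theta_{U(n)})$. For $SO(2n)$ the image of $\rho$ is $(C\times\langle c\rangle)/\langle(c,c^n)\rangle$, where $C$ is the centralizer of $c$ in $\Gamma$, and this image is again a retract.
\end{coro}

The framing matters here. For $n\ge2$ we shall see that the commutator subgroup of $\Gamma$ acts on the unframed operad $\hE_{2n}$ by automorphisms homotopic to the identity.

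Finite subgroups of $\Gamma$ lead to framings by groups which are not Lie groups. Let $X(m,k)$ be the Clark--Ewing $p$-compact group \cite{CE} associated with the reflection group $G(m,m,k)$, where $m\mid p-1$ and $k<p$.

\begin{thmo} \emph{(= Theorem~\ref{exotic}.)}
Let $X$ be a connected $p$-compact group of rank $n$ whose Weyl group has order prime to $p$. It acts on $\hE_{2n}$, with a maximal torus acting in the standard way, if and only if it is a product of groups $X(m,k)$.
\end{thmo}

\emph{What is not proved.} These results fall short of a full computation of the automorphism spaces. We do not determine the kernel of $\rho$ or any higher homotopy groups, and we do not know the image of $\rho$ when $p$ divides $|W|$.

\smallskip
\emph{Sources of the method.} The idea of transporting symmetries from $\hE_2$ to higher dimensions by additivity is taken from \cite{BH}. Recovering fixed sets from a homotopy action is homotopical Smith theory, which rests on the work of Carlsson \cite{Ca} and Lannes \cite{La}. The treatment of tori and Weyl groups follows Dwyer and Wilkerson \cite{DW}. What we add is the use of homotopy fixed points to reverse the additivity construction, compatibly with the torus.

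\section{Operads and completed dendroidal objects}

Throughout, limits and mapping spaces are derived, and we use the language of $\infty$-categories. We write $\Omega$ for the category of trees, $\eta$ for the trivial tree and $N_d$ for the dendroidal nerve. Operads are identified with complete dendroidal Segal spaces \cite{CM,HM}.

\subsection{Completed operads}

Let $\hS$ be the category of pro-objects in $p$-finite spaces. The completion $X\mapsto\widehat X$ is left adjoint to the functor $|-|$ which takes the limit of a pro-object. We need the following facts; see \cite[\S3]{DAG}. The category $\hS$ has all limits, and $|-|$ preserves limits and detects equivalences. On spaces with degreewise finite $\FF_p$-homology, completion preserves finite products, and $|\widehat X|$ is the Bousfield--Kan completion $X^\wedge_p$. All operads to be completed below consist of such spaces.

\begin{defi}
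A \emph{pro-$p$ operad} is a functor $Z\colon\Omega^{\mathrm{op}}\to\hS$ with two properties. Its values on $\eta$ and on the corollas with $0$ or $1$ inputs are contractible. For each tree $S$, the map from $Z_S$ to the product of the values on the corollas of $S$ is an equivalence. We write $Z(k)$ for the value on the $k$-corolla, and $\hOp$ for the category of pro-$p$ operads.
\end{defi}

Limits in $\hOp$ are formed treewise. For $Z$ in $\hOp$, the dendroidal space $|Z|$ is a $1$-reduced dendroidal Segal space in the sense of \cite{GW}. If $P$ is a $1$-reduced operad, then completing $N_dP$ treewise gives a pro-$p$ operad $\widehat P$, and
\[ \Map(\widehat P,Z)\simeq\RHom(P,|Z|). \]
We set $\cA_d=\Aut(\hE_d)$. A map from a space to $B\cA_d$ is thus a family of pro-$p$ operads equivalent to $\hE_d$.

A space is called \emph{local} if it is local for $\FF_p$-homology equivalences. For a connected space $B$, let $\Map(B,B\cA_d)_0$ consist of the maps which are trivial on $\pi_1$.

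\begin{lem}\label{local}
Let $u\colon B\to B'$ be an $\FF_p$-homology equivalence of connected spaces.
\begin{enumerate}
\item The map $u^*\colon\Map(B',B\cA_d)_0\to\Map(B,B\cA_d)_0$ is an equivalence.
\item Suppose that $B'$ is simply connected and local, and is equipped with a map to $B\cA_d$. Then $u^*\colon\Map_{/B\cA_d}(B',B')\to\Map_{/B\cA_d}(B,B')$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\Map(\hE_d,\hE_d)$ is a limit of $p$-finite spaces, so it is local. The same holds for its identity component, which is a retract. That component is a connected loop space, hence nilpotent. A nilpotent space is local exactly when its homotopy groups are Ext-$p$-complete \cite{Bo}. It follows that the universal cover $Y$ of $B\cA_d$ is local.

For connected $B$, the map $\Map(B,Y)\to\Map(B,B\cA_d)_0$ is a principal covering with group $\pi_0\cA_d$. This proves (1). For (2), observe that $\Map_{/B\cA_d}(B,B')$ is a homotopy fiber of $\Map(B,B')\to\Map(B,B\cA_d)_0$. Both terms are unchanged when $B$ is replaced by $B'$.
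\end{proof}

Let $G\subset SO(d)$ be closed and connected. By part (1), the linear action $BG\to B\cA_d$ extends over $BG^\wedge_p$ in an essentially unique way. The extension is the map $\theta_G$ of the introduction.

\subsection{Products of completed operads}

The Boardman--Vogt product $P_1\otimes\dots\otimes P_n$ corepresents multifunctors of operads lying over the $n$-fold smash product of pointed finite sets \cite[\S2.2.5]{HA}. It is functorial for permutations of the factors, it preserves colimits in each variable, and $\eta$ is a unit for it.

We use the following model of $E_{2n}$. Its operations are disjoint embeddings of the polydisk $(D^2)^n$ into itself, each of which is a product of $n$ little $2$-disks. The group $O(2)\wr\Sigma_n$ acts by conjugation, and up to equivariant equivalence this is the restriction of the usual $O(2n)$-action. Forming products of little disks is an equivariant multifunctor. By the additivity theorem of Dunn and Lurie \cite[5.1.2.2]{HA} it induces an equivalence
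\begin{equation}\label{dunn}
E_2\otimes\dots\otimes E_2\longrightarrow E_{2n}.
\end{equation}

For a dendroidal space $D$ and a pro-$p$ operad $Z$, let $Z^D$ be the limit in $\hS$ of the objects $Z_S$ over all trees $S$ mapping to $D$. Then $|Z^D|\simeq\RHom(D,|Z|)$.

\begin{defi}
For pro-$p$ operads $X_1,\dots,X_n$ and $Z$, let $\Mul(X_1,\dots,X_n;Z)$ be the space of natural transformations
\[ (X_1)_{S_1}\times\dots\times(X_n)_{S_n}\longrightarrow Z^{N_d(S_1\otimes\dots\otimes S_n)} \]
between contravariant functors from $\Omega^n$ to $\hS$.
\end{defi}

\begin{lem}\label{mul}
For $1$-reduced operads $P_1,\dots,P_n$ there is an equivalence
\[ \Mul(\widehat P_1,\dots,\widehat P_n;Z)\simeq\RHom(P_1\otimes\dots\otimes P_n,|Z|). \]
It is natural in all variables and in permutations of the $P_i$.
\end{lem}

\begin{proof}
Completion preserves the products in question and is left adjoint to $|-|$. The left-hand side is therefore the space of natural transformations
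\[ (N_dP_1)_{S_1}\times\dots\times(N_dP_n)_{S_n}\longrightarrow\RHom(S_1\otimes\dots\otimes S_n,|Z|). \]
This is the space of maps to $|Z|$ from the colimit of $S_1\otimes\dots\otimes S_n$ over all $n$-tuples of maps $S_i\to P_i$. Every operad is the colimit of the trees mapping to it. Since $\otimes$ preserves colimits in each variable, the colimit in question is $P_1\otimes\dots\otimes P_n$.
\end{proof}

Put $\cN=\cA_2\wr\Sigma_n$. A point of $B\cN$ is a family $X=(X_i)_{i\in I}$ of pro-$p$ operads equivalent to $\hE_2$, indexed by a set with $n$ elements.

\begin{prop}\label{theta}
There is a map $\Theta\colon B\cN\to B\cA_{2n}$, together with operad maps $\iota_i\colon X_i\to\Theta(X)$ depending naturally on $X$ and $i$. The restriction of $\Theta$ to $B(O(2)\wr\Sigma_n)$ is the linear action. Over that space, $\iota_i$ is the completion of the map $E_2\to E_{2n}$ which multiplies by identity disks in the coordinates other than $i$.
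\end{prop}

\begin{proof}
By lemma~\ref{mul} and \eqref{dunn}, the functor $Z\mapsto\Mul((X_i)_{i\in I};Z)$ on $\hOp$ is corepresented by an object equivalent to $\hE_{2n}$. Call this object $\Theta(X)$. It is functorial in $X$ by the Yoneda lemma.

Given an element of $\Mul((X_i)_{i\in I};Z)$, restrict it to tuples of trees with $S_j=\eta$ for all $j\neq i$. Since $(X_j)_\eta$ is contractible and $\eta$ is the unit, the result is a map $X_i\to Z$. The universal case of this defines $\iota_i$. The remaining assertions follow from the naturality in lemma~\ref{mul} and the equivariance of \eqref{dunn}.
\end{proof}

\section{The normalizer of the standard torus}

\subsection{Dimension two}

\begin{lem}\label{two}
The universal cover of $B\cA_2$ is a $K(\ZZ_p,2)$. The rotation action identifies it with $BSO(2)^\wedge_p$.
\end{lem}

\begin{proof}
The completion of the aspherical space $E_2(k)$ is the classifying space of the pro-$p$ pure braid group; see \cite{BH}. So $|\hE_2|$ consists of $1$-types, and $\RHom(E_2,|\hE_2|)$ is a $1$-type as well.

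A loop at the completion map is a family of central elements $z_S\in\pi_1|\hE_2|_S$, one for each tree, which is compatible with all maps of trees. Such families form a closed subgroup of a product of pro-$p$ groups. By the Segal condition a family is determined by its values $z_k$ on the corollas. Let $k\ge2$ and let $S$ be a binary tree with $k$ leaves. Composition along $S$ sends $z_S=(z_2,\dots,z_2)$ to $z_k$. Consequently the continuous homomorphism
\[ \pi_1\cA_2\longrightarrow\pi_1|\hE_2(2)|=\ZZ_p \]
is injective. The rotation loop maps to $1$ and the source is compact, so the homomorphism is also surjective.
\end{proof}

Let $\chi\colon\Gamma\to\ZZ_p^\times$ be the action on $\pi_1|\hE_2(2)|$. By the proof above it is also the action on $\pi_1\cA_2$. A reflection of the plane defines an involution $c\in\Gamma$ with $\chi(c)=-1$.

\begin{rema}\label{GTname}
Drinfeld's group $\GT_p$ acts on $\hE_2$, and $\chi$ restricts to its cyclotomic character \cite{BH}. Horel \cite{Ho} proves that the profinite analogue of $\GT_p\to\Gamma$ is an isomorphism, and his argument carries over to pro-$p$ completions. We use this identification only to give $\Gamma$ its name. The proofs below do not depend on it.
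\end{rema}

Write $\cW=\pi_0\cN=\Gamma\wr\Sigma_n$, and let $B$ be the universal cover of $B\cN$. By lemma~\ref{two} and proposition~\ref{theta} we have $B\simeq BT^\wedge_p$, and the restriction of $\Theta$ to $B$ is $\theta_T$. Deck transformations therefore define a homomorphism
\[ \delta\colon\cW\longrightarrow\pi_0\Aut(\theta_T). \]

\subsection{Homotopy fixed operads}

We use the generalized Sullivan conjecture \cite{Ca,La} in the following form. If $K$ is a finite $p$-group and $Y$ is a finite $K$-complex, then $(Y^K)^\wedge_p\to(Y^\wedge_p)^{hK}$ is an equivalence. Because $|-|$ preserves limits and detects equivalences, the same is true of $\widehat{Y^K}\to\widehat Y^{hK}$ in $\hS$.

Let $K_i\subset\mu_p^n\subset T$ be the subgroup on which the $i$-th coordinate is trivial.

\begin{lem}\label{fixed}
The map $\iota_i$ induces an equivalence $\hE_2\to(\hE_{2n})^{hK_i}$ of pro-$p$ operads. If $K\subset\mu_p^n$ has index $p$ and is not one of the $K_i$, then $(\hE_{2n})^{hK}(2)$ is empty.
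\end{lem}

\begin{proof}
It suffices to argue one arity at a time. Taking centers gives a $T$-equivariant map from $E_{2n}(k)$ to the configuration space $\Conf(k,\CC^n)$, once the open disk is radially identified with $\CC$. This map is a homotopy equivalence. It turns $\iota_i$ into the inclusion of the configurations which lie on the $i$-th axis.

For $K\subset\mu_p^n$, the Fulton--MacPherson compactification shows that $\Conf(k,\CC^n)$ has the equivariant homotopy type of a finite $K$-complex. Its fixed set is $\Conf(k,(\CC^n)^K)$. If $K$ has index $p$, then it is the kernel of a linear form on $\FF_p^n$. It fixes the $i$-th axis exactly when that form is proportional to the $i$-th coordinate. Hence $(\CC^n)^K$ is the $i$-th axis for $K=K_i$ and is zero otherwise. Both claims now follow from the Sullivan conjecture.
\end{proof}

Let $\Aut_*(\theta_T)$ be the space of those automorphisms of $B$ over $B\cA_{2n}$ which come with a homotopy preserving the base point of $B$. No condition is placed on their effect on the operad at the base point. This is the homotopical normalizer of $T$ in $\cA_{2n}$.

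\begin{thm}\label{retract}
The space $B\cN$ is a retract of $B\Aut_*(\theta_T)$. On fundamental groups this gives a homomorphism
\[ r\colon\pi_0\Aut(\theta_T)\longrightarrow\cW \]
with $r\delta=\mathrm{id}$.
\end{thm}

\begin{proof}
We think of $B\Aut_*(\theta_T)$ as the space of pairs $(B',\theta')$ equivalent to $(B,\theta_T)$, where $B'$ is a pointed space and $\theta'\colon B'\to\hOp$ is a functor. For a point $X$ of $B\cN$, let $B_X$ be the universal cover based at $X$. Then
\[ X\mapsto(B_X,\Theta|_{B_X}) \]
defines a map $B\cN\to B\Aut_*(\theta_T)$.

To go back, start with a pair $(B',\theta')$ and put $\Lambda=\pi_2B'$. The space of pointed self-maps of $B'=K(\Lambda,2)$ is discrete. Multiplication by $p$ is therefore a canonical self-map, and its homotopy fiber is a $K(\Lambda/p,1)$. For every subgroup $K\subset\Lambda/p$ we obtain a pointed map $BK\to B'$, functorially in the pair $(B',K)$. In the standard case this is the map induced by $K\subset\mu_p^n\subset T$. Define the pro-$p$ operad
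\[ F_K=\holim\big(BK\to B'\xrightarrow{\ \theta'\ }\hOp\big). \]
Let $I$ be the set of subgroups $K$ of index $p$ for which $F_K(2)$ is nonempty. By lemma~\ref{fixed}, the set $I$ has $n$ elements and $F_K\simeq\hE_2$ for all $K\in I$. So $(B',\theta')\mapsto(F_K)_{K\in I}$ is a map $B\Aut_*(\theta_T)\to B\cN$.

Now we compute the composite at a point $X=(X_i)$. Here $\Lambda=\prod_j\pi_1\Aut(X_j)$. The set $I$ consists of the subgroups $K_i$ spanned by the factors with $j\ne i$. The map $BK_i\to B\cN$ is obtained by holding $X_i$ fixed and letting the other $X_j$ vary. Hence the natural map $\iota_i$ of proposition~\ref{theta} gives a map $X_i\to F_{K_i}$, naturally in $X$ and $i$. At the base point it is an equivalence by lemma~\ref{fixed}. Since $B\cN$ is connected, it is an equivalence everywhere. This identifies the composite with the identity of $B\cN$.

Finally, evaluation at the base point gives a homotopy fiber sequence
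\[ \Aut_*(\theta_T)\to\Aut(\theta_T)\to B \]
in which $B$ is simply connected. The first map is therefore an isomorphism on $\pi_0$. Moving the base point of a universal cover along a loop is a deck transformation. So the map $B\cN\to B\Aut_*(\theta_T)$ induces $\delta$ on fundamental groups.
\end{proof}

\section{Structure groups}

\subsection{Descent from the torus}

We recall two theorems of Dwyer and Wilkerson \cite[\S\S8--9]{DW}. Let $X$ be a connected $p$-compact group with maximal torus $i\colon B\to BX$.
\begin{itemize}
\item[(a)] Maximal tori are unique up to conjugacy. In particular, for every self-equivalence $a$ of $BX$ there is a self-equivalence $b$ of $B$ with $ai\simeq ib$.
\item[(b)] The space of self-maps of $B$ over $BX$ is homotopically discrete. Its components form a finite group, the Weyl group of $X$, which acts faithfully on $\pi_2B$ as a group generated by reflections.
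\end{itemize}
For $BX=BG^\wedge_p$, with $G$ a compact connected Lie group, this is the usual Weyl group. It acts through the deck transformations of $BT\to BN_G(T)$.

For a subgroup $W\subset\cW$, let $\cB_W$ be the connected covering space of $B\cN$ with fundamental group $W$. We regard it as a space over $B\cA_{2n}$ by means of $\Theta$.

\begin{defi}
A \emph{structure group} consists of a connected $p$-compact group $X$, a map $\theta_X\colon BX\to B\cA_{2n}$, a finite subgroup $W\subset\cW$, and a map $u\colon\cB_W\to BX$ over $B\cA_{2n}$. We require that the composite $i\colon B\to\cB_W\to BX$ be a maximal torus, and that deck transformations identify $W$ with its Weyl group.
\end{defi}

\begin{exam}\label{lie}
Let $G\subset SO(2n)$ be a closed connected subgroup containing $T$. Then $N_G(T)\subset O(2)\wr\Sigma_n$, and the Weyl group $W$ is a subgroup of $\langle c\rangle\wr\Sigma_n\subset\cW$. The map $BN_G(T)\to B\cN$ lifts to $\cB_W$. The lift is an isomorphism on $\pi_1$ and a $p$-completion on universal covers, so it is an $\FF_p$-homology equivalence.

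It follows that $BN_G(T)\to BG^\wedge_p$ extends to a map $u\colon\cB_W\to BG^\wedge_p$. The maps $\theta_Gu$ and $\Theta$ agree on $BN_G(T)$ and are trivial on $\pi_1$. By lemma~\ref{local}(1) they agree on $\cB_W$. Thus $G$ determines a structure group.

If $p$ does not divide $|W|$, then $H^*(BG;\FF_p)=H^*(BT;\FF_p)^W$ by Borel's theorem. In that case $u$ is an $\FF_p$-homology equivalence.
\end{exam}

\begin{thm}\label{descent}
For every structure group, $r$ induces a homomorphism
\[ \rho\colon\pi_0\Aut(\theta_X)\longrightarrow N_{\cW}(W)/W. \]
If $u$ is an $\FF_p$-homology equivalence, then $\rho$ has a homomorphic section.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the automorphism space of the arrow $i\colon B\to BX$ in spaces over $B\cA_{2n}$. A point of $\mathcal P$ consists of $a\in\Aut(\theta_X)$, $b\in\Aut(\theta_T)$ and a homotopy $ai\simeq ib$ over $B\cA_{2n}$.

The homotopy fiber of $\mathcal P\to\Aut(\theta_X)$ over $a$ is the space of equivalences from $(B,ai)$ to $(B,i)$ over $BX$. The structure over $B\cA_{2n}$ imposes nothing further, because it is induced from $BX$. This fiber is nonempty by (a), and over the identity it is $W$ by (b). We obtain an exact sequence of groups
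\[ W\longrightarrow\pi_0\mathcal P\longrightarrow\pi_0\Aut(\theta_X)\longrightarrow1. \]
Define $q\colon\pi_0\mathcal P\to\cW$ by $q(a,b)=r(b)$. On $W$ it is $r\delta$, which is the inclusion by theorem~\ref{retract}. The image of $W$ is normal in $\pi_0\mathcal P$, so the image of $q$ normalizes $W$. Passing to quotients gives $\rho$.

Now suppose that $u$ is an $\FF_p$-homology equivalence. The group $N_{\cW}(W)/W$ is the deck transformation group of $\cB_W\to B\cN$, so it acts on $\cB_W$ over $B\cA_{2n}$. The space $BX$ is simply connected and local. By lemma~\ref{local}(2), each of these automorphisms extends along $u$ to a self-map of $BX$ over $B\cA_{2n}$, with a contractible space of choices. Uniqueness shows that the extensions respect composition. They therefore define a homomorphism
\[ s\colon N_{\cW}(W)/W\longrightarrow\pi_0\Aut(\theta_X). \]
For $w\in N_{\cW}(W)$, the deck transformation $\delta(w)$ of $B$ covers the deck transformation of $\cB_W$ given by $wW$. So the pair $(s(wW),\delta(w))$ determines a point of $\mathcal P$. It follows that $\rho s(wW)=r\delta(w)W=wW$.
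\end{proof}

\section{Application}

\subsection{Unitary and orthogonal framings}

Let $\kappa\colon\cW\to\pi_0\cA_{2n}$ be the homomorphism induced by $\Theta$. It records the effect of an element on the unframed operad.

\begin{lem}\label{kappa}
The kernel of $\kappa$ contains the normal closure of $\Sigma_n$. For $n\ge2$, the map $\kappa$ factors through the abelianization of $\Gamma$.
\end{lem}

\begin{proof}
Permutations of the complex coordinates lie in the connected group $U(n)$, which gives the first claim. Modulo $\Sigma_n$, the $n$ copies of $\Gamma$ in $\cW$ are identified with one another. Distinct copies commute, which gives the second claim.
\end{proof}

\begin{cor}\label{unitary}
For $p>n$, the group $\Gamma$ is a retract of $\pi_0\Aut(\theta_{U(n)})$. If $n\ge2$, then a nontrivial element of $[\Gamma,\Gamma]$ gives a nontrivial automorphism which is homotopic to the identity on the underlying operad $\hE_{2n}$ and acts trivially on $H^*(BU(n);\ZZ_p)$.
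\end{cor}

\begin{proof}
Here $W=\Sigma_n$. Every coset in $N_{\cW}(W)/W$ has a unique representative $g=(g_1,\dots,g_n)\in\Gamma^n$. The conjugate by $g$ of the transposition $(ij)$ has the entries $g_ig_j^{-1}$ and $g_jg_i^{-1}$ in positions $i$ and $j$. So $g$ normalizes $W$ exactly when all $g_i$ are equal, and $N_{\cW}(W)/W\cong\Gamma$. Now apply theorem~\ref{descent} and example~\ref{lie}.

The automorphism $s(g)$ acts on the underlying operad by $\kappa(g)$. It acts on $\pi_2B$ through $\chi$, and $H^*(BU(n);\ZZ_p)$ injects into $H^*(B;\ZZ_p)$. For $n\ge2$ both $\kappa$ and $\chi$ vanish on commutators.
\end{proof}

\begin{cor}\label{orthogonal}
Let $n\ge2$ and let $C$ be the centralizer of $c$ in $\Gamma$. For $G=SO(2n)$ and any prime $p$, the target of $\rho$ is
\[ (C\times\langle c\rangle)/\langle(c,c^n)\rangle . \]
For $p>n$ this group is a retract of $\pi_0\Aut(\theta_{SO(2n)})$.
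\end{cor}

\begin{proof}
The group $W$ is generated by $\Sigma_n$ and the elements of $\langle c\rangle^n$ which have an even number of nontrivial entries. Let $g\in\Gamma^n$. Conjugation by $g$ sends the transpositions into $W$ if and only if $g_ig_j^{-1}\in\langle c\rangle$ for all $i,j$. It sends the even sign changes into $W$ if and only if all $g_i$ lie in $C$.

So the elements of $\Gamma^n$ which normalize $W$ are the tuples $(h\epsilon_1,\dots,h\epsilon_n)$ with $h\in C$ and $\epsilon_i\in\langle c\rangle$. Modulo $W$ such a tuple is determined by $(h,\epsilon_1\cdots\epsilon_n)$. The only ambiguity is multiplication by $(c,c^n)$. Finally $|W|=2^{n-1}n!$ is prime to $p$ when $p>n\ge2$.
\end{proof}

For $n=1$ the Weyl group is trivial, and lemma~\ref{two} gives $\Aut(\theta_{SO(2)})\simeq\Gamma$, in agreement with \cite{BHR}. The centralizer appears for $n\ge2$ because a reflection of one coordinate plane then extends to a rotation of the whole space.

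\subsection{Exotic framings}

Let $m$ divide $p-1$. The reflection group $G(m,m,k)\subset GL_k(\ZZ_p)$ consists of the monomial matrices whose nonzero entries lie in $\mu_m$ and have product $1$. Its order is $m^{k-1}k!$.

We recall the theory of $p$-compact groups whose Weyl group has order prime to $p$ \cite{CE,DMW}. Let $W\subset GL_n(\ZZ_p)$ be a finite reflection group of order prime to $p$. Then the $p$-completion of $K(\ZZ_p^n,2)_{hW}$ is the classifying space of a connected $p$-compact group with Weyl group $W$. Every connected $p$-compact group whose Weyl group has order prime to $p$ arises in this way.

For $k<p$ we write $X(m,k)$ for the group associated with $G(m,m,k)$. Thus $X(1,k)$ is the completion of $U(k)$, and $X(2,k)$ is the completion of $SO(2k)$. For $m\ge3$ and $k\ge3$ the Weyl group contains elements of non-real trace, so $X(m,k)$ does not come from a Lie group.

\begin{lem}\label{roots}
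There is a subgroup $H\subset\Gamma$ which $\chi$ maps isomorphically onto $\mu_{p-1}$.
\end{lem}

\begin{proof}
By remark~\ref{GTname} it is enough to find such a subgroup in $\GT_p$. This is a closed group of automorphisms of the free pro-$p$ group on two generators, and it acts on the abelianization by the scalar $\chi$ \cite{Dr}. The character $\chi$ is surjective, because its composite with the Galois action is the $p$-adic cyclotomic character. The kernel of $\chi$ modulo $p$ acts trivially on the Frattini quotient and is therefore a pro-$p$ group. The Schur--Zassenhaus theorem now provides $H$.
\end{proof}

\begin{thm}\label{exotic}
Let $X$ be a connected $p$-compact group of rank $n$ whose Weyl group $W$ has order prime to $p$. The following are equivalent.
\begin{enumerate}
\item There are a map $\theta_X\colon BX\to B\cA_{2n}$ and a maximal torus $i\colon B\to BX$ with $\theta_Xi\simeq\theta_T$.
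\item The group $X$ is a product of groups $X(m,k)$ with $m\mid p-1$ and $k<p$.
\end{enumerate}
If they hold, then $X$ can be made into a structure group for which $\rho$ is split surjective.
\end{thm}

\begin{proof}
Assume (2). By lemma~\ref{roots} we can realize $W=\prod G(m,m,k)$ as a subgroup of $H\wr\Sigma_n\subset\cW$ which acts on $\pi_2B$ in the given way. The extension class of $\cB_W$ lies in $H^3(W;\ZZ_p^n)$, which is zero. So $\cB_W\simeq K(\ZZ_p^n,2)_{hW}$, and its $p$-completion is $BX$. The completion map $u$ is an $\FF_p$-homology equivalence because $\pi_1\cB_W$ is finite.

The group $W$ is generated by transpositions with entries $(h,h^{-1})$, where $h\in H$. These are conjugate in $\cW$ to ordinary transpositions. By lemma~\ref{kappa}, the map $\cB_W\to B\cA_{2n}$ is therefore trivial on $\pi_1$. By lemma~\ref{local}(1) it extends over $BX$. This makes $X$ a structure group and proves (1). Theorem~\ref{descent} gives the last assertion.

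Now assume (1). The spaces of binary operations form a fibration over $BX$ with fiber $(S^{2n-1})^\wedge_p$. It is orientable because $BX$ is simply connected. Its Euler class restricts on $B$ to a unit multiple of
\[ x_1\cdots x_n\in H^*(B;\ZZ_p)=\ZZ_p[x_1,\dots,x_n]. \]
So this product is invariant under $W$. By unique factorization, every element of $W$ is a monomial matrix whose nonzero entries have product $1$.

A reflection of this form cannot be diagonal. It must interchange two coordinates, with entries $(a,a^{-1})$, and fix the others. Consider one orbit of $W$ on the set of coordinates, say with $k$ elements, and choose reflections in $W$ whose transpositions form a spanning tree of it. After rescaling the coordinates by units, these are permutation matrices. They generate $\Sigma_k$.

Any other reflection supported on this orbit, multiplied by the corresponding transposition, gives a diagonal element $(a,a^{-1})$ of $W$. The entries $a$ have finite order prime to $p$, so they generate a group $\mu_m$ with $m\mid p-1$. The reflections supported on the orbit thus generate $G(m,m,k)$. Since $W$ is generated by reflections, it is the product of these groups over all orbits. Its order is prime to $p$, so every $k$ is less than $p$. This proves (2).
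\end{proof}

\end{document}
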